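\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\Ls}{\Lambda_{\rm c}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\real}{{\rm Re}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{Lattice Index Coding via Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In index coding for the Gaussian broadcast channel, $K$ messages are sent to receivers that want all of them and already know some. Natarajan, Hong and Viterbo constructed lattice index codes over the rational, Gaussian, Eisenstein and Hurwitz integers that turn each bit per dimension of side information into $20\log_{10}2$~dB of squared distance, whichever messages are known. They also showed that this gain is optimal for codes based on a densest lattice. We give one short proof for all four rings and all dimensions. Euclid's algorithm shows that every receiver sees a similar copy of the transmit lattice, and the identity behind the upper bound then gives the gain without further calculation. The encoder is injective because the sum of its multipliers is coprime to its modulus. The proof does not use the three-square theorem, and it never has to identify the lattice seen by a receiver. It also replaces the original hypothesis on the Hurwitz integers by a necessary and sufficient one, and it applies to one-sided quaternionic lattices.
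\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{ndex} coding~\cite{BK} asks how a broadcaster can profit from the fact that its receivers already hold some of the messages. In the version considered here the channel adds white Gaussian noise, every receiver wants all $K$ messages, and the same code is used whatever the receivers know. This situation occurs when packets are relayed or retransmitted to users who overheard different parts of an earlier transmission.

\subsection{Background}

Tuncel's capacity theorem~\cite{Tun} implies that, at high rates, one bit per dimension (b/dim) of side information is worth about $20\log_{10}2\approx 6$~dB of signal-to-noise ratio. Natarajan, Hong and Viterbo~\cite{NHV} found explicit codes that achieve this figure in terms of minimum distance. The codes are built from lattices over $\Zb$, $\Zb[i]$, $\Zb[\omega]$ and the Hurwitz integers $\Hb$. The main result of~\cite{NHV} is that their \emph{side information gain} is uniformly $20\log_{10}2$~dB/b/dim, and that no lattice index code based on a densest lattice does better.

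The analysis of the codes in~\cite{NHV} has three stages. For the commutative rings, unique factorization gives the greatest common divisor (gcd) attached to each side information set, and a count of cosets identifies the lattice seen by the receiver~\cite[Lemmas~1--3]{NHV}. For the lattice $\Hb$ itself, the analysis rests on computing the norms of a family of quaternionic gcds~\cite[Lemmas~4--6]{NHV}. This is done for quaternions whose real part is a power of $2$, and Legendre's three-square theorem shows that these exist. A third argument carries the result from $\Hb$ to two-sided $\Hb$-modules~\cite[Lemmas~8 and~9]{NHV}.

\subsection{Contributions}

We prove the whole result (Theorem~\ref{thm:main}) in a single pass, from three short lemmas.
\begin{enumerate}
\item In any lattice index code, a receiver gains exactly $20\log_{10}2$~dB/b/dim if the lattice it sees is as dense as the transmit lattice $\La$, and less if it is less dense (Lemma~\ref{lem:identity}).
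\item A sum of lattices of the form $\La a$ is again of this form, and so is as dense as $\La$ (Lemma~\ref{lem:euclid}).
\item The multipliers of the code add up to an element coprime to its modulus, which makes the encoder bijective (Lemma~\ref{lem:bijective}).
\end{enumerate}
The first lemma thus serves for both the upper bound and its achievability. The second makes it unnecessary to know which lattice a receiver sees, or to treat higher dimensions separately. The third needs no assumption about powers of $2$, so the three-square theorem drops out. All three are proved below, and no result of~\cite{NHV} is assumed.

The construction and the upper bound are those of~\cite{NHV}, and several ingredients of the proof have precedents. The identity in Lemma~\ref{lem:identity} appears for one side information set in~\cite[Section~III-C]{NHV}, and the underlying volume formula appears for all sets in~\cite[Section~IV-B]{SC}. Both use it to bound the gain. For the single lattice $\Hb$, the authors of~\cite{NHV} already obtain injectivity and the receivers' distances by counting, and they add each multiplier to its conjugate in the course of their gcd computation. Lemma~\ref{lem:euclid} is Euclid's algorithm, in the form due to Hurwitz~\cite{Hur} when the ring is $\Hb$. Sums of similar sublattices of $\Zb$, $\Zb^2$ and $A_2$ are described by gcds in~\cite{DSV}.

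\subsection{Recent results}

Later work has enlarged the family of codes. Huang~\cite{Hua} treats rings of algebraic integers, using the Chinese remainder theorem and Minkowski's theorem, but does not cover $\Hb$. Space-time analogues are given in~\cite{HHVN}, and codes from Construction~$\pi_A$ over $\Zb$ in~\cite{SC}. Closest to our Lemma~\ref{lem:bijective} is the work of Souza, Costa and Ling~\cite{SCL}. They split $\Hb/p\Hb$ by inverting the trace of a quaternion of norm $p$, and combine different primes by the Chinese remainder theorem for maximal orders. Their quaternions have real part $1$ or $2$ and again come from the three-square theorem.

\emph{Notation:} We write $\omega=e^{2\pi i/3}$, and $1,\qi,\qj,\qk$ for the usual basis of the quaternions. The conjugate and the absolute value of $a$ are $\overline{a}$ and $|a|$, so that $a\overline{a}=\overline{a}a=|a|^2$ is its norm. The letter $S$ always denotes a proper subset of $\{1,\dots,K\}$.

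\section{Motivating Example}

The argument can be seen in a four-dimensional code from~\cite[Section~V-B]{NHV}. The general definitions follow in Section~\ref{sec:codes}.

\begin{example}
Four messages $w_1,\dots,w_4$ take values in the groups $\Hb M_k/15\Hb$, where
\begin{align*}
M_1&=5(1+\qi+\qj), & M_3&=\overline{M}_1,\\
M_2&=3(1+2\qi), & M_4&=\overline{M}_2,
\end{align*}
and their sum in $\Hb/15\Hb$ is transmitted. Since $M_1+M_2+M_3+M_4=16$, every $\lambda\in\Hb$ is congruent to $\sum_k\lambda M_k$ modulo $15\Hb$. The encoder is therefore onto. The alphabets have sizes $9,25,9,25$, with product $15^4=|\Hb/15\Hb|$, so it is also one-to-one.

A receiver that knows $w_3$ and $w_4$ searches a translate of $\Hb M_1+\Hb M_2$. With $g=2-\qi-\qj-3\qk$, the two divisions
\[
M_1=(1+\qk)M_2+g,\qquad M_2=(\qi-\qj+\qk)g
\]
show that this lattice is $\Hb g$. The minimum distance therefore grows by the factor $|g|=\sqrt{15}$.

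We could have found this factor without finding $g$. The index of $\Hb g$ in $\Hb$ is $|g|^4$, and it must equal $9\cdot 25$, the number of values of the side information. It is enough to know that \emph{some} $g$ exists. \hfill\IEEEQED
\end{example}

\section{Lattice Index Codes}\label{sec:codes}

We recall the definitions of~\cite{NHV}, and then express the gain of each receiver in terms of packing density.

\subsection{Lattices and lattice codes}

All lattices have full rank in $\Rb^n$. A lattice $\La$ has minimum distance $d_{\min}(\La)$, covolume $\vol(\La)$ and center density
\begin{equation}\label{eq:delta}
\delta(\La)=\frac{(d_{\min}(\La)/2)^n}{\vol(\La)}.
\end{equation}
It is \emph{densest} if no lattice in $\Rb^n$ has a larger center density. A sublattice $\Ls\subset\La$ has index $|\La/\Ls|=\vol(\Ls)/\vol(\La)$. A coset $x+\Ls$ is transmitted as a fixed shortest vector in it, written $x\bmod\Ls$.

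\subsection{Lattice index codes}

\begin{definition}
Let $K\ge2$, let $\La_1,\dots,\La_K$ be lattices that properly contain a lattice $\Ls$, and put $\La=\La_1+\dots+\La_K$. These lattices form a \emph{lattice index code based on} $\La$, with codebook $\mathscr{C}=\La/\Ls$, if the surjective map
\begin{align*}
\rho:\La_1/\Ls\times\dots\times\La_K/\Ls&\to\La/\Ls,\\
(w_1,\dots,w_K)&\mapsto w_1+\dots+w_K,
\end{align*}
is injective. \hfill\IEEEQED
\end{definition}

Message $k$ has rate $R_k=\frac1n\log_2|\La_k/\Ls|$. A receiver that knows the messages indexed by $S$ has side information of rate $R_S=\sum_{k\in S}R_k$. The codewords compatible with what it knows lie in a translate of
\[
\La(S)=\sum_{k\notin S}\La_k .
\]
As in~\cite[Section~III-B]{NHV}, the distances with and without side information are
\[
d_S=d_{\min}(\La(S)),\qquad d_0=d_{\min}(\La).
\]
(Section~\ref{sec:remarks} compares them with distances in the finite codebook.) The \emph{side information gain}, in dB/b/dim, is
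\begin{equation}\label{eq:gain}
\Gamma(\mathscr{C})=\min_{S\ne\varnothing}\frac{20\log_{10}(d_S/d_0)}{R_S}.
\end{equation}
The gain is \emph{uniform} if the quotient does not depend on $S$.

\subsection{An identity for the side information gain}

\begin{lemma}\label{lem:identity}
In every lattice index code, and for every $S$,
\[
\frac{d_S}{d_0}=2^{R_S}\left(\frac{\delta(\La(S))}{\delta(\La)}\right)^{1/n}.
\]
\end{lemma}
\begin{IEEEproof}
The bijection $\rho$ maps the tuples that vanish on $S$ onto the subgroup $\La(S)/\Ls$. Hence this subgroup has index $\prod_{k\in S}|\La_k/\Ls|=2^{nR_S}$ in $\La/\Ls$, that is, $\vol(\La(S))=2^{nR_S}\vol(\La)$. Now apply~\eqref{eq:delta}.
\end{IEEEproof}

\section{Construction of Lattice Index Codes\\ using Euclidean Rings}

\subsection{Review of the four rings and their lattices}

Let $\Db$ be $\Zb$, $\Zb[i]$, $\Zb[\omega]$ or $\Hb$. The last is the ring of quaternions whose four coordinates are all in $\Zb$ or all in $\Zb+\frac12$. Let $\Fb$ be the real span of $\Db$, namely $\Rb$, $\Cb$, $\Cb$ or the quaternions. The absolute value on $\Fb$ is multiplicative. For $a\in\Db$, the conjugate $\overline{a}$ is in $\Db$, and both $|a|^2$ and $a+\overline{a}$ are integers.

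Every $z\in\Fb$ is at distance less than $1$ from $\Db$. Indeed, rounding its coordinates in the basis $\{1\}$, $\{1,i\}$, $\{1,\omega\}$ or $\{1,\qi,\qj,\qk\}$ gives a squared error of at most $\frac14$, $\frac12$, $\frac34$ or $1$, and the value $1$ occurs only when $z$ is already in $\Hb$. Taking $z=ab^{-1}$, we obtain division with remainder: for $a,b\in\Db$ with $b\neq0$, there are $q,r\in\Db$ with
\begin{equation}\label{eq:division}
a=qb+r,\qquad |r|<|b|.
\end{equation}

A \emph{$\Db$-lattice} is a lattice $\La$ in $\Fb^t=\Rb^n$ such that $\La a\subset\La$ for all $a\in\Db$, where $a$ multiplies each coordinate on the right. This covers all the lattices used in~\cite{NHV}: real lattices, Gaussian and Eisenstein lattices, and two-sided $\Hb$-modules.

For non-zero $a\in\Db$ we call $\La a$ a \emph{multiple} of $\La$. The map $\lambda\mapsto\lambda a$ is $\Rb$-linear and scales all lengths by $|a|$, so
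\begin{equation}\label{eq:similar}
\vol(\La a)=|a|^n\,\vol(\La),\qquad \delta(\La a)=\delta(\La).
\end{equation}

\subsection{Construction of the index codes}

A code is specified by a modulus $M$ and elements $\phi_1,\dots,\phi_K$ of $\Db$, where $K\geq2$.

\emph{Commutative case.} For $\Db=\Zb$, $\Zb[i]$ or $\Zb[\omega]$, let $\phi_1,\dots,\phi_K$ be pairwise non-associate primes, and let $M=\phi_1\cdots\phi_K$.

\emph{Hurwitz case.} For $\Db=\Hb$, let $p_1,\dots,p_L$ be distinct odd rational primes, and let $M=p_1\cdots p_L$ and $K=2L$. For each $\ell$, choose $P_\ell\in\Hb$ with
\begin{equation}\label{eq:trace}
|P_\ell|^2=p_\ell\quad\text{and}\quad p_\ell\nmid P_\ell+\overline{P}_\ell ,
\end{equation}
and put $\phi_\ell=\overline{P}_\ell$ and $\phi_{\ell+L}=P_\ell$.

The quaternions used in~\cite{NHV} satisfy~\eqref{eq:trace}, since for them $P_\ell+\overline{P}_\ell$ is a power of $2$. To see that a choice is always possible, write $p_\ell=a^2+b^2+c^2+d^2$ in integers with $a>0$, by Lagrange's four-square theorem, and take $P_\ell=a+b\qi+c\qj+d\qk$. Then $0<a<p_\ell$, so $p_\ell\nmid 2a$. The Appendix gives a proof that does not quote Lagrange's theorem.

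In both cases the multipliers $M_k=\phi_k^{-1}M$ lie in $\Db$, and
\begin{equation}\label{eq:product}
|\phi_1|\cdots|\phi_K|=|M| .
\end{equation}
In the Hurwitz case, $M_\ell=P_\ell M/p_\ell$ and $M_{\ell+L}=\overline{P}_\ell M/p_\ell$. Given a $\Db$-lattice $\La$, set
\begin{equation}\label{eq:code}
\La_k=\La M_k,\qquad \Ls=\La M .
\end{equation}
Since $\La M=(\La\phi_k)M_k$, we have $\Ls\subset\La_k\subset\La$.

\begin{theorem}[\cite{NHV}]\label{thm:main}
Let $\La$ be any $\Db$-lattice.
\begin{enumerate}
\item[(i)] The lattices~\eqref{eq:code} form a lattice index code with codebook $\La/\Ls$ and rates $R_k=\log_2|\phi_k|$.
\item[(ii)] For every $S$, this code has $d_S=2^{R_S}d_0$. Its gain is therefore uniform and equal to $20\log_{10}2$~dB/b/dim.
\item[(iii)] Every lattice index code based on a densest lattice has $\Gamma\le20\log_{10}2$~dB/b/dim. Hence the code~\eqref{eq:code} is optimal among these when $\La$ is densest.
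\end{enumerate}
\end{theorem}

\subsection{Injectivity and uniform gain}

\begin{lemma}\label{lem:euclid}
A sum of finitely many multiples of a $\Db$-lattice $\La$ is a multiple of $\La$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat $\La a+\La b$. Divide as in~\eqref{eq:division}. For $\lambda\in\La$ we have $\lambda a-\lambda r=(\lambda q)b\in\La b$, and so
\[
\La a+\La b=\La b+\La r .
\]
If $r=0$ we are done. Otherwise repeat with $(b,r)$. The process stops because the positive integer $|b|^2$ decreases at each step.
\end{IEEEproof}

\begin{lemma}\label{lem:bijective}
The lattices~\eqref{eq:code} satisfy $\La_1+\dots+\La_K=\La$ and $|\La_k/\Ls|=|\phi_k|^n$, and $\rho$ is bijective.
\end{lemma}
\begin{IEEEproof}
Let $u=M_1+\dots+M_K$. In the commutative case $u=\sum_k M/\phi_k$. In the Hurwitz case $u$ is the rational integer $\sum_\ell(P_\ell+\overline{P}_\ell)M/p_\ell$. In either sum, each prime factor of $M$ divides all the terms but exactly one; in the second sum this uses~\eqref{eq:trace}. So $u$ and $M$ are coprime, in $\Db$ or in $\Zb$ respectively, and $\alpha u+\beta M=1$ for some $\alpha,\beta$ in that ring. Hence every $\lambda\in\La$ satisfies
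\[
\lambda=\sum_{k=1}^{K}(\lambda\alpha)M_k+(\lambda\beta)M\ \in\ \La_1+\dots+\La_K .
\]
Thus $\sum_k\La_k=\La$, and $\rho$ maps onto $\La/\Ls$.

By~\eqref{eq:similar}, $|\La_k/\Ls|=|M|^n/|M_k|^n=|\phi_k|^n>1$ and $|\La/\Ls|=|M|^n$. By~\eqref{eq:product}, the domain and the image of $\rho$ have the same size.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is Lemma~\ref{lem:bijective}.

For (ii), $\La(S)$ is a multiple of $\La$ by Lemma~\ref{lem:euclid}. So $\delta(\La(S))=\delta(\La)$ by~\eqref{eq:similar}, and Lemma~\ref{lem:identity} gives $d_S=2^{R_S}d_0$.

For (iii), a code based on a densest lattice $\La$ has $\delta(\La(S))\le\delta(\La)$, so Lemma~\ref{lem:identity} gives $d_S\le2^{R_S}d_0$. Substitution in~\eqref{eq:gain} completes both parts.
\end{IEEEproof}

\subsection{Scope of the theorem}\label{sec:remarks}

The proof is now complete. We add three comments on the statement.

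\subsubsection*{The trace condition is necessary}
If $p_\ell$ divides $P_\ell+\overline{P}_\ell$, then $M_\ell+M_{\ell+L}$ is an integer multiple of $M$. It follows that $\La_\ell=\La_{\ell+L}$, so $\rho$ is not injective. Thus~\eqref{eq:trace} describes exactly the quaternions of norm $p_\ell$ for which the construction works.

\subsubsection*{One-sided modules suffice}
The Hurwitz codes are stated in~\cite{NHV} for two-sided $\Hb$-modules, but we have multiplied $\La$ only on the right. Conjugating every coordinate is an isometry that turns a left $\Hb$-module into a right one. So Theorem~\ref{thm:main} applies to every quaternionic lattice, for instance to $E_8$ and the Leech lattice~\cite{CS}, with no further structure to verify.

\subsubsection*{Distances in the finite codebook}
Distinct codewords that agree on the messages in $S$ are at least $d_S$ apart. This distance is attained whenever $d_S<d_{\min}(\Ls)$. Indeed, a shortest non-zero vector $v$ of $\La(S)$ then lies outside $\Ls$, so $v\bmod\Ls$ is a non-zero vector of $\La(S)$ that is no longer than $v$. It and $0$ are codewords whose messages in $S$ all vanish. For the codes~\eqref{eq:code} we have $d_S=2^{R_S}d_0<|M|d_0=d_{\min}(\Ls)$. Hence (ii) also holds for the distances between actual codewords.

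Part~(iii), here as in~\cite{NHV}, concerns lattice distances. By the same argument it holds for codeword distances provided that $d_S<d_{\min}(\Ls)$ for some non-empty $S$. Some such proviso is needed. Take $\La_1=\Zb+3\omega\Zb$, $\La_2=\Zb+2\omega\Zb$ and $\Ls=\Zb+6\omega\Zb$. The six codewords occupy six consecutive rows of the hexagonal lattice, and their minimum distance is $1$. Side information of rate $\frac12$ or $\frac12\log_23$ raises it to at least $\sqrt3$ or $3\sqrt3/2$ respectively, which is more than $9$~dB/b/dim in both cases.

\section{Conclusion and Discussion}

We have derived the main theorem of~\cite{NHV} from a density identity, division with remainder, and the coprimality of one element to the modulus. The primes are needed only to make the encoder bijective. Lemmas~\ref{lem:identity} and~\ref{lem:euclid} show that \emph{any} lattice index code whose components are multiples of one $\Db$-lattice has uniform gain $20\log_{10}2$~dB/b/dim, however the multipliers are chosen.

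Lemma~\ref{lem:identity} also characterizes the optimal codes. A code based on a densest lattice meets the upper bound if and only if all the lattices $\La(S)$ are densest. In particular, every such optimal code has uniform gain.

\appendices
\section{Existence of Hurwitz Integers with\\ Prescribed Norm and Admissible Trace}

Let $p$ be an odd prime. We obtain a quaternion satisfying~\eqref{eq:trace} from Lemma~\ref{lem:euclid}, following Hurwitz's proof of the four-square theorem~\cite{Hur}.

Each of $1+x^2$ and $-y^2$ takes $(p+1)/2$ values modulo $p$, so they have a value in common. Hence $p$ divides $|A|^2$ for some $A=1+x\qi+y\qj$ with $x,y\in\Zb$. By Lemma~\ref{lem:euclid}, $\Hb A+\Hb p=\Hb P$ for some $P\in\Hb$. Writing $P=\alpha A+\beta p$, we see that $p$ divides
\[
|P|^2=|\alpha|^2|A|^2+2\,\real(\alpha A\overline{\beta})\,p+|\beta|^2p^2 .
\]
Also $p=QP$ with $Q\in\Hb$, so $|P|^2$ is $p$ or $p^2$. In the second case $|Q|=1$ and $P=\overline{Q}p$, which gives $A\in\Hb p$. This is impossible, because $A/p$ has real part $1/p\notin\frac12\Zb$. Therefore $|P|^2=p$.

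The doubled coordinates of $P$ are integers whose squares add up to $4p$, so one of them is not divisible by $p$. Permuting coordinates preserves both $\Hb$ and the norm, so we may move that one to the real position. Then $p\nmid P+\overline{P}$. \hfill\IEEEQED

\end{document}
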